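\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Asymptotic expansions of all orders\\ for solutions to fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige and Kawakami obtained large time expansions with error $o(t^{-K/\theta})$ for inhomogeneous fractional diffusion equations and, when $K<p(N+\theta)-N$, for nonlinear ones. We replace their $L^q$ hypothesis on the inhomogeneous term by a necessary and sufficient condition, treat inhomogeneous terms with divergent moments, and remove the restriction on $K$. For the power nonlinearity, positive solutions that decay at the linear rate are expanded to every order in self-similar profiles. We show that a new decay exponent can appear exactly at $K=p(N+\theta)-N$, and that the self-similar expansion can fail for sign-changing solutions.
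\end{abstract}

\section{Introduction}
We study the behavior as $t\to\infty$ of solutions to the inhomogeneous problem
\begin{equation}\label{lin}
\partial_tu+(-\Delta)^{\frac\theta2}u=f(x,t)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\varphi,
\end{equation}
and to the nonlinear problem
\begin{equation}\label{non}
\partial_tu+(-\Delta)^{\frac\theta2}u=F(x,t,u)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\varphi.
\end{equation}
Here $N\ge1$, $0<\theta<2$, $K\ge0$ and $\varphi\in L^1_K:=L^1(\R^N,(1+|x|)^Kdx)$. Solutions are understood through Duhamel's formula. The function $F$ is continuous and satisfies, for some $p>1+\theta/N$,
\begin{equation}\tag{F}
F(x,t,0)=0,\qquad |F(x,t,v)-F(x,t,w)|\le C(|v|+|w|)^{p-1}|v-w|.
\end{equation}
The model case is $F=\lambda|u|^{p-1}u$ with $\lambda\in\R$. We consider solutions to \eqref{non} such that
\begin{equation}\label{dec}
\sup_{t>0}\,(t+1)^{\frac N\theta}\|u(t)\|_\infty<\infty.
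\end{equation}
This holds for small data, and for all bounded data in the model case with $\lambda\le0$; see \cite[Remark 5.1]{IK}.

Higher order expansions were obtained in \cite{IK0} for $\theta=2$ and in \cite{IKK} for $K<\theta$. The fundamental solution $G$ decays only like $|x|^{-N-\theta}$, so the flow does not preserve $L^1_K$ when $K\ge\theta$. Ishige, Kawakami and Michihisa \cite{IKM} dealt with this difficulty for the linear flow. Ishige and Kawakami \cite[Theorem 1.1]{IK} then expanded solutions to \eqref{lin} in derivatives of $G$, assuming weighted $L^1$ and $L^q$ bounds on $f$. Their application to \eqref{non}, \cite[Theorems 5.1 and 5.2]{IK}, requires
\begin{equation}\label{bar}
K<\kappa:=p(N+\theta)-N.
\end{equation}
The reason is that $F(u)$ typically decays like $|x|^{-N-\kappa}$, so that its moments of order $\ge\kappa$ diverge even if $\varphi$ has compact support. Moreover, their profiles are defined by iteration and are not self-similar. Constant coefficients are obtained in \cite[Corollary 5.1]{IK} when $p>1+(2K+\theta)/N$. For self-similar expansions of low order when $\theta=2$, see \cite{KO}. We know of no earlier expansion for \eqref{non} beyond \eqref{bar}.

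In this paper we sharpen the linear theorem of \cite{IK}, remove \eqref{bar}, and obtain self-similar expansions of all orders for every $p>1+\theta/N$.

We use the following notation. Let $\N_0=\{0,1,\dots\}$, $S(t)h=G(t)*h$, $g=G(\cdot,1)$ and $\la x\ra=1+|x|$. Put
$$
D_th(x)=t^{-\frac N\theta}h(t^{-\frac1\theta}x),\qquad
\|h\|_{q,k}=\|\la x\ra^kh\|_q,\qquad \|h\|_{q,k;t}=\|D_t^{-1}h\|_{q,k}.
$$
The last norm is equivalent to the maximum over $0\le\ell\le k$ of the quantities $t^{\frac N\theta(1-\frac1q)-\frac\ell\theta}\||x|^\ell h\|_q$ estimated in \cite{IK}. Set
$$
M_\alpha(h)=\int x^\alpha h\,dx,\qquad g_{\alpha,m}(x,t)=\frac{(-1)^{|\alpha|+m}}{\alpha!\,m!}(\partial_t^m\partial_x^\alpha G)(x,t+1),
$$
$$
w_k[\varphi,f](t)=\sum_{|\alpha|+\theta m\le k}\Big\{M_\alpha(\varphi)+\int_0^t(s+1)^mM_\alpha(f(s))\,ds\Big\}g_{\alpha,m}(t).
$$
Our first result concerns \eqref{lin}.

\begin{theorem}\label{T1}
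Let $\varphi\in L^1_K$, and assume that
$$
E_K(s):=\int\big(|y|+(s+1)^{\frac1\theta}\big)^K|f(y,s)|\,dy
$$
is integrable on bounded intervals. Let $u$ solve \eqref{lin}, let $w=w_K[\varphi,f]$, and put
$$
u_\loc(x,t)=\int_{(t-1)/2}^t\int_{|x-y|^\theta<t+1}G(x-y,t-s)f(y,s)\,dy\,ds,\qquad t\ge1.
$$
There is $C=C(N,\theta,K)$ such that, for $1\le r\le q\le\infty$ and $T>0$,
\begin{align}
t^{\frac K\theta}\|u(t)-w(t)-u_\loc(t)\|_{q,K;t}&\le o(1)+C\int_T^tE_K(s)\,ds\quad\text{as }t\to\infty,\label{a1}\\
\|u_\loc(t)\|_{q,K;t}&\le C\int_{(t-1)/2}^t\Big(\frac t{t-s}\Big)^{\frac N\theta(\frac1r-\frac1q)}\|f(s)\|_{r,K;s+1}\,ds.\label{a2}
\end{align}
In particular, if $E_K\in L^1(0,\infty)$, then $\|u(t)-w(t)\|_{q,K;t}=o(t^{-K/\theta})$ if and only if $\|u_\loc(t)\|_{q,K;t}=o(t^{-K/\theta})$.
\end{theorem}

The choice $r=q$ gives the large time estimates of \cite[Theorem 1.1]{IK}, with a shorter profile (see Remark \ref{extra}). Estimate \eqref{a1} holds for every $q$ under an $L^1$ hypothesis alone. For instance, let $f=e^{-t}h(x)$ with $h\in L^r$ compactly supported and $r>N/\theta$. Then the expansion holds with $q=\infty$ even if $h$ is unbounded. Inhomogeneous terms with $E_K\equiv\infty$ are treated in Proposition \ref{P}.

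We turn to \eqref{non}, and set
$$
a=\frac{N(p-1)}\theta-1>0,\qquad \delta=(p-1)(N+\theta)=\theta(a+p),
$$
so that $\kappa=\theta+\delta$. We write $F(U)$ for $F(x,t,U(x,t))$.

\begin{theorem}\label{T2}
Assume {\rm(F)}. Let $K\ge0$ and $\varphi\in L^1_K\cap L^\infty$, and let $u$ satisfy \eqref{non} and \eqref{dec}. Fix $\theta'\in[0,\theta)$ and put $K_n=\min\{K,\theta'+(n+1)\delta\}$. Then the functions $U_{-1}=0$,
$$
U_n(t)=\int_0^tS(t-s)F(U_{n-1})(s)\,ds+w_{K_n}[\varphi,F(u)-F(U_{n-1})](t),\qquad n\ge0,
$$
are well defined. For $1\le q\le\infty$, as $t\to\infty$,
$$
\|u(t)-U_n(t)\|_{q,K_n;t}=
\begin{cases}
O(t^{-(n+1)a})&\text{if }(n+1)a<K/\theta,\\
O(t^{-K/\theta}\log t)&\text{if }(n+1)a=K/\theta,\\
o(t^{-K/\theta})&\text{if }(n+1)a>K/\theta.
\end{cases}
$$
In the last two cases $K_n=K$.
\end{theorem}

These are the rates of \cite[Theorem 5.2]{IK}, now without \eqref{bar} and without any pointwise decay assumption on $\varphi$. Under \eqref{bar} one can choose $\theta'$ so that $K_0=K$.

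To describe self-similar profiles, put
\begin{align*}
\Gamma&=\{i+j\theta+l\delta: i,j,l\in\N_0\},\\
\Lambda_0&=\{i/\theta+j+la:i,j,l\in\N_0\},\qquad
\Lambda=\Lambda_0\cup\bigcup_{l\ge1}\big(1+l(a+p)+\Lambda_0\big).
\end{align*}
These sets are closed under addition and have finitely many points in each bounded interval. Let $H_d$ be the space of finite sums $\sum_j|x|^d(\log|x|)^jY_j(x/|x|)$ on $\R^N\setminus\{0\}$ with smooth $Y_j$. Let $\cA_0$ consist of those $\omega\in C^\infty(\R^N)$ such that, for every $n$, there is a finite sum $h$ of elements of the spaces $H_{-\gamma}$, $\gamma\in\Gamma\setminus\{0\}$, with
$$
\partial^\alpha(\omega-h)=O(|x|^{-n})\quad\text{as }|x|\to\infty,\qquad|\alpha|\le n.
$$
Put $\cA=\R+\cA_0$. Our class of profiles is $\cP=(1+|x|^2)^{-(N+\theta)/2}\cA$. Finally, set
$$
M(t)=\int u(x,t)\,dx,\qquad M_*=\lim_{t\to\infty}M(t),\qquad\mu(t)=\int_0^tM(s)\,ds.
$$

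\begin{theorem}\label{T3}
Let $F=\lambda|u|^{p-1}u$ with $p>1+\theta/N$. Let $K\ge0$ and $\varphi\in L^1_K\cap L^\infty$, and let $u$ satisfy \eqref{non} and \eqref{dec}. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\inf_{t>0}|\mu(t)|/t>0$;
\item[\rm(ii)] $p$ is an odd integer;
\item[\rm(iii)] $M_*\ne0$ and $K<\kappa$.
\end{itemize}
Then there are $J\in\N_0$ and $\Phi_{\beta,j}\in\cP$, with $\Phi_{0,0}=M_*g$, such that
\begin{equation}\label{exp}
u(t)=\sum_{\beta\in\Lambda,\ \beta\le K/\theta}\ \sum_{j=0}^Jt^{-\beta}(\log t)^jD_t\Phi_{\beta,j}+R_1(t)+R_2(t),
\end{equation}
where, for all $1\le q\le\infty$,
$$
\|R_1(t)/G(t)\|_\infty+\|R_2(t)\|_{q,K;t}=o(t^{-K/\theta})\quad\text{as }t\to\infty.
$$
\end{theorem}

Condition (i) holds whenever $0\le\varphi\not\equiv0$. It also holds for small multiples of a bounded, compactly supported function with nonzero integral (see Section 2). The total remainder is $o(t^{-K/\theta})$ in $\|\cdot\|_{q,\ell;t}$ if $\ell\le K$ and $\ell<\theta+N(1-1/q)$. If $K\ge N+\theta$, it is $o(t^{-K/\theta})G(x,t)$ uniformly in $x$; compare the first order relative error estimates of \cite{V} for the linear equation. The profiles are uniquely determined by \eqref{exp}. Thus, under (i) or (ii), data with all moments finite give a complete asymptotic series.

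The last theorem shows that $\Lambda$ cannot be replaced by $\Lambda_0$, and that conditions such as (i)--(iii) are needed.

\begin{theorem}\label{T4}
Let $F=\lambda|u|^{p-1}u$ with $\lambda\ne0$ and $p>1+\theta/N$.
\begin{itemize}
\item[\rm(a)] Assume $a>p+1$ and $\kappa/\theta=a+p+1\notin\Lambda_0$. If $K\ge\kappa$ and $0\le\varphi\not\equiv0$ in Theorem \ref{T3}, then $\Phi_{\kappa/\theta,0}\ne0$.
\item[\rm(b)] If $p$ is not an odd integer, there is a solution satisfying \eqref{dec}, with $\varphi\in C_c^\infty$, for which the conclusion of Theorem \ref{T3} fails at $K=\theta a+p$, even if arbitrary real exponents $\beta$ are allowed.
\item[\rm(c)] Let $N=15$, $\theta=1$, $p=6/5$ and $\lambda=1$. There is a solution satisfying \eqref{dec}, with $\varphi\in C_c^\infty$, $M(0)>0$, $M_*>0$ and $\mu\ge0$, for which the conclusion of Theorem \ref{T3} fails at $K=5.95$.
\end{itemize}
\end{theorem}

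If $N>\theta$, the hypotheses on $p$ in (a) hold for all $p>(N+2\theta)/(N-\theta)$ outside a countable set. By (b), the expansion holds to all orders for all solutions satisfying \eqref{dec} exactly when $p$ is an odd integer. We do not decide whether the remaining solutions have expansions with other exponents and less regular profiles. For them we prove only Theorem \ref{T2}.

Let us describe the method and its sources. Theorem \ref{T1} uses the space-time Taylor expansion of \cite{FM,IK}, truncated at $|\alpha|+\theta m\le K$. Theorem \ref{T2} uses the iteration of \cite{IK0,IK}; for a related renormalization in the Navier--Stokes equations, see \cite{Y}. The additional point here is that each step gains $\delta$ in spatial weight.

For Theorem \ref{T3} we use similarity variables and a spectral splitting, as in \cite{GW}. Eigenfunctions of the resulting operator, and the influence of algebraic tails on decay rates, are discussed in \cite{CFG,TSP}. A finite dimensional enlargement of $L^1_K$ that is invariant under the linear flow was found in \cite[Theorem 1.2]{IKM}. We work in the larger space $\cP+L^1_K$, which can also contain the nonlinear term. The leading tail of $u(t)$ is a multiple of $\mu(t)|x|^{-N-\theta}$. Condition (i) lets us expand $F$ around this tail to any order, although $F$ is not smooth at $0$.

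Section 2 contains preliminary facts. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 develops the linear theory in $\cP+L^1_K$, which is used in Sections 6 and 7 to prove Theorems \ref{T3} and \ref{T4}.

\section{Preliminaries}
The letters $C$ and $c$ denote positive constants that may change from line to line. We write $\hat h(\xi)=\cF h(\xi)=\int e^{-ix\cdot\xi}h\,dx$, so that $\hat g=e^{-|\xi|^\theta}$ and $G(t)=D_tg$. The function $g$ is radially decreasing, and
\begin{gather}
c\,t(|x|+t^{\frac1\theta})^{-N-\theta}\le G(x,t)\le Ct(|x|+t^{\frac1\theta})^{-N-\theta},\label{G1}\\
|\partial_t^m\partial_x^\alpha G(x,t)|\le Ct^{-\frac{N+|\alpha|}\theta-m}\la t^{-\frac1\theta}x\ra^{-N-|\alpha|-\theta\max\{m,1\}}.\label{G2}
\end{gather}
See \cite[Section 2]{IKM} and \cite[Section 2]{IK}. In particular,
\begin{equation}\label{G3}
|\partial_t^m\partial_x^\alpha G(x,t)|\le C(|x|+t^{\frac1\theta})^{-N-|\alpha|-\theta m},\qquad
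G(x,t)^{p-1}\le Ct^{-1-a}\la t^{-\frac1\theta}x\ra^{-\delta}.
\end{equation}

\begin{lemma}\label{comp}
Let $u$ be a bounded solution to \eqref{lin} with $f=Bu$, where $|B(x,t)|\le\rho(t)$ and $\rho\in L^1\cap L^\infty(0,\infty)$. Then $|u(t)|\le CS(t)|\varphi|$. If $\varphi\ge0$, then
$$
cS(t)\varphi\le u(t)\le CS(t)\varphi.
$$
The last inequalities also hold on $\{x_1>0\}$ if $B$ is even in $x_1$, $\varphi$ is odd in $x_1$, and $x_1\varphi\ge0$.
\end{lemma}
\begin{proof}
The function $u\exp\int_0^t\rho$ solves the same problem with potential $B+\rho\in[0,2\rho]$, and it is the sum of the corresponding Neumann series. The $n$-th term is bounded in modulus by $(2\|\rho\|_1)^nS(t)|\varphi|/n!$, and it is nonnegative if $\varphi\ge0$. In the odd case, argue on the half space with the nonnegative kernel $G(x-y,t)-G(x-y^*,t)$, where $y^*$ is the reflection of $y$.
\end{proof}

Under (F) and \eqref{dec}, the lemma applies to \eqref{non} with $\rho=C(t+1)^{-1-a}$.

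We also need small solutions. Suppose $|\varphi|\le\varepsilon g$ with $\varepsilon$ small. By \eqref{G3} and $S(t-s)G(s+1)=G(t+1)$, the Duhamel map is a contraction on the ball of radius $2\varepsilon$ for the norm $\sup|u(x,t)|/G(x,t+1)$. Its fixed point depends continuously on $\varphi/g\in L^\infty$, and it satisfies \eqref{dec} and
\begin{equation}\label{small}
|u(t)-S(t)\varphi|\le C\varepsilon^pG(t+1).
\end{equation}

\section{Proof of Theorem \ref{T1}}
Fix $k\ge0$, and choose $\epsilon>0$ such that $\N_0+\theta\N_0$ does not meet $(k,k+\epsilon)$. For $0\le s<T$, set
\begin{align*}
R_T(x,y,s)&=G(x-y,T-s)-\sum_{|\alpha|+\theta m\le k}\frac{(-y)^\alpha(-s)^m}{\alpha!\,m!}\partial_t^m\partial_x^\alpha G(x,T),\\
R^\loc_T(x,y,s)&=G(x-y,T-s)\,\mathbf 1_{\{|x-y|^\theta<T,\ s>T/2\}}.
\end{align*}

\begin{lemma}\label{ker}
Let $1\le r\le q\le\infty$ and $\varrho=T^{-1/\theta}(|y|+s^{1/\theta})$. Then
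\begin{align}
\|(R_T-R_T^\loc)(\cdot,y,s)\|_{q,k;T}&\le C\varrho^k\min\{1,\varrho^\epsilon\},\label{k1}\\
\Big\|\int R_T^\loc(\cdot,y,s)h(y)\,dy\Big\|_{q,k;T}&\le C\Big(\frac T{T-s}\Big)^{\frac N\theta(\frac1r-\frac1q)}\|h\|_{r,k;s}\quad(s>T/2).\label{k2}
\end{align}
\end{lemma}
\begin{proof}
By scaling we may take $T=1$. On the support of $R_1^\loc$ the weights $\la x\ra$ and $\la y\ra$ are comparable, so \eqref{k2} follows from Young's inequality.

To prove \eqref{k1}, expand $G(x-y,1-s)$ in $s$ up to order $\lfloor k/\theta\rfloor$. Then expand each $\partial_t^mG(x-y,1)$ in $y$ up to order $\lfloor k-\theta m\rfloor$. By \eqref{G3},
\begin{equation}\label{tay}
|R_1(x,y,s)|\le C\sum_d\varrho^d\la x\ra^{-N-d},
\end{equation}
with a finite sum over numbers $d\ge k+\epsilon$, provided that
$$
|x-\sigma y|+(1-\sigma's)^{1/\theta}\ge c\la x\ra\quad\text{for all }\sigma,\sigma'\in[0,1].
$$
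If $\varrho\le2^{-1/\theta}$, this condition holds for all $x$, and $R_1^\loc=0$. Hence \eqref{k1} follows.

Let $\varrho>2^{-1/\theta}$. On $\{|x|\ge2\varrho+2\}$ we again have \eqref{tay} and $R_1^\loc=0$, so this region contributes at most $C\sum_d\varrho^d\varrho^{k-d}$. On its complement $\la x\ra\le C\varrho$. There \eqref{G1} and \eqref{G2} give
\begin{align*}
\la x\ra^k|G(x-y,1-s)-R_1^\loc|&\le C\varrho^k\la x-y\ra^{-N-\theta},\\
\la x\ra^k|y|^{|\alpha|}|\partial_t^m\partial_x^\alpha G(x,1)|&\le C\varrho^k\la x\ra^{-N-\theta}\qquad(|\alpha|\le k).
\end{align*}
Taking $L^q$ norms completes the proof.
\end{proof}

For $0\le s<t$, put $Q_k(t,s)h=\int R_{t+1}(\cdot,y,s+1)h(y)\,dy$. A solution to \eqref{lin} satisfies
\begin{equation}\label{id}
u(t)-w_k[\varphi,f](t)=Q_k(t,0)\varphi+\int_0^tQ_k(t,s)f(s)\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $k=K$ and $t\ge1$. The contribution of $R^\loc_{t+1}$ to \eqref{id} is exactly $u_\loc(t)$, so \eqref{k2} gives \eqref{a2}. Put $\varrho(y,s)=(t+1)^{-1/\theta}(|y|+(s+1)^{1/\theta})$. By \eqref{k1} and Minkowski's inequality, the left side of \eqref{a1} is at most
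\begin{multline*}
C\int\la y\ra^K\min\{1,\varrho(y,0)^\epsilon\}|\varphi|\,dy\\
+C\int_0^t\!\int(|y|+(s+1)^{\frac1\theta})^K\min\{1,\varrho(y,s)^\epsilon\}|f|\,dy\,ds.
\end{multline*}
The first integral and the part $s<T$ of the second tend to zero by dominated convergence. This proves \eqref{a1}. The last assertion follows by letting $T\to\infty$.
\end{proof}

\begin{remark}\label{extra}
The profile in \cite{IK} also contains terms with $|\alpha|\le K<|\alpha|+\theta m$. For these, \eqref{G2} gives
$$
\|y^\alpha(s+1)^mg_{\alpha,m}(t)\|_{q,K;t+1}\le C\min\{\varrho^{|\alpha|},\varrho^{|\alpha|+\theta m}\}\le C\varrho^K\min\{1,\varrho^\epsilon\}.
$$
Hence Theorem \ref{T1} holds for that profile as well.
\end{remark}

For the nonlinear problem we use the norm
$$
[h]_{k,t}=\|h\|_{1,k;t+1}+\Big(\frac t{t+1}\Big)^{\frac N\theta}\|h\|_{\infty,k;t+1}\quad(t>0),\qquad[h]_{k,0}=\|h\|_{1,k}.
$$
For $t\ge1$ it controls $\|h\|_{q,k;t}$ for every $q$.

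\begin{lemma}\label{Q}
For $0\le s<t$,
$$
[Q_k(t,s)h]_{k,t}\le C\Big(\frac{s+1}{t+1}\Big)^{\frac k\theta}[h]_{k,s}.
$$
For fixed $s$ and $h\in L^1_k$, the left side is $o(t^{-k/\theta})$ as $t\to\infty$.
\end{lemma}
\begin{proof}
For the kernel $R_{t+1}-R_{t+1}^\loc$, both claims follow from \eqref{k1}. The local part vanishes unless $s+1>(t+1)/2$. We bound its $L^1$ norm by \eqref{k2} with $r=1$. For its $L^\infty$ norm we use \eqref{k2} with $r=1$ if $s\le t/2$, and with $r=\infty$ if $s>t/2$. In the first case $t/(t-s)\le2$, and in the second $t/(t+1)\le2s/(s+1)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
The following lemma provides the gain in spatial weight.

\begin{lemma}\label{gain}
Let $u$ be as in Theorem \ref{T2}.
\begin{itemize}
\item[\rm(a)] $|u(t)|\le CG(t+1)+\psi(t)$, where $\psi\ge0$ and $[\psi(t)]_{K,t}\le C(t+1)^{-K/\theta}$.
\item[\rm(b)] If $|U(t)|\le CG(t+1)$, $k\ge0$ and $0\le k'\le\min\{K,k+\delta\}$, then
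$$
[F(u)-F(U)]_{k',t}\le C(t+1)^{-1-a}\big([u-U]_{k,t}+(t+1)^{-\frac K\theta}\big).
$$
\end{itemize}
\end{lemma}
\begin{proof}
If $|x|<2(t+1)^{1/\theta}$, then $|u|\le CG(t+1)$ by \eqref{dec}. Otherwise we use $|u|\le CS(t)|\varphi|$ and note that $G(x-y,t)\le CG(x,t+1)$ for $|y|\le|x|/2$. We may therefore take
$$
\psi(x,t)=C\,\mathbf 1_{\{|x|\ge2(t+1)^{1/\theta}\}}\int_{|y|>|x|/2}G(x-y,t)|\varphi(y)|\,dy.
$$
In this integral $\la(t+1)^{-1/\theta}x\ra\le3(t+1)^{-1/\theta}|y|$, so Young's inequality gives (a).

On the set where $\psi\le G(t+1)$, condition (F) and \eqref{G3} yield
$$
|F(u)-F(U)|\le C(t+1)^{-1-a}\la(t+1)^{-\frac1\theta}x\ra^{-\delta}|u-U|.
$$
On its complement $|u|+|U|\le C\psi$, and \eqref{dec} yields $|F(u)-F(U)|\le C(t+1)^{-1-a}\psi$. This proves (b).
\end{proof}

By (a), $[u]_{k,t}$ is bounded if $k\le K$ and $k<\theta$. Hence (b) with $U=0$ gives
\begin{equation}\label{F0}
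[F(u)]_{k,t}\le C(t+1)^{-1-a}\qquad\text{for }0\le k\le K,\ k<\kappa.
\end{equation}
In particular $M_*$ exists.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $r_n(t)=[u-U_n]_{K_n,t}$. We show by induction that $|U_n|\le CG(t+1)$, that $r_n$ is bounded, and, for $n\ge0$, that $r_n$ decays at the stated rate. The case $n=-1$ was just observed.

Let $n\ge0$ and $f_n=F(u)-F(U_{n-1})$. Since $K_n\le K_{n-1}+\delta$, Lemma \ref{gain} and the induction hypothesis give
\begin{equation}\label{fn}
[f_n]_{K_n,s}\le C(s+1)^{-1-a}
\begin{cases}(s+1)^{-na}&\text{if $n=0$ or $na<K/\theta$},\\
(s+1)^{-K/\theta}\log(s+2)&\text{otherwise}.\end{cases}
\end{equation}
Thus $|M_\alpha(f_n(s))|\le C(s+1)^{|\alpha|/\theta-1-a}$ for $|\alpha|\le K_n$, and $U_n$ is well defined. We also have
$$
|g_{\alpha,m}(t)|\le C(t+1)^{-m-\frac{|\alpha|}\theta}G(t+1),\qquad|F(U_{n-1})(s)|\le C(s+1)^{-1-a}G(s+1).
$$
It follows that $|U_n|\le CG(t+1)$.

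The difference $u-U_n$ is the right side of \eqref{id} with $k=K_n$ and $f=f_n$. By Lemma \ref{Q},
$$
r_n(t)\le C(t+1)^{-\frac{K_n}\theta}\Big(1+\int_0^t(s+1)^{\frac{K_n}\theta}[f_n]_{K_n,s}\,ds\Big).
$$
Recall that $\delta>\theta a$. Hence $K_n/\theta>(n+1)a$ if $(n+1)a<K/\theta$, and $K_n=K$ otherwise. The first two rates now follow from \eqref{fn}. In the third case the integral converges on $(0,\infty)$. The second part of Lemma \ref{Q} and dominated convergence then give $r_n(t)=o(t^{-K/\theta})$.
\end{proof}

\section{Inhomogeneous terms with divergent moments}
Each $\Phi\in\cP$ has a unique expansion at infinity with terms $\pi_d\Phi\in H_{-N-d}$, $d\in\theta+\Gamma$. We have $\Phi\in L^1_k$ if and only if $\pi_d\Phi=0$ for all $d\le k$, and in that case $\|\Phi\|_{\infty,k}<\infty$ as well.

Let $\cH$ be the span of the polynomials, of $|\xi|^\theta$, and of the spaces $H_d$ with $d\in\theta+\Gamma$, $d>\theta$. It is an algebra. On the Fourier side, functions are complex valued and satisfy $h(-\xi)=\overline{h(\xi)}$.

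We call $\psi$ \emph{admissible} if, for every $n$, we can write $\psi=h+r$ with $h\in\cH$ and $r\in C^n(\R^N)$. After moving a Taylor polynomial into $h$, we may assume
\begin{equation}\label{flat}
\partial^\alpha r(\xi)=o(|\xi|^{n-|\alpha|})\quad\text{as }\xi\to0,\qquad|\alpha|\le n.
\end{equation}
Thus an admissible function is smooth away from $0$ and has a well defined term of each degree at $0$. By \eqref{flat} and the Leibniz rule, admissible functions form an algebra. This algebra contains $e^{\pm|\xi|^\theta}$.

The next lemma is a form of the classical correspondence for homogeneous distributions; compare \cite[Sections 3.2 and 7.1]{H}.

\begin{lemma}\label{fou}
A function $\Phi$ belongs to $\cP$ if and only if $\hat\Phi$ is admissible and decays rapidly at infinity together with all its derivatives. In that case $\pi_d\Phi$ is the inverse Fourier transform, restricted to $x\ne0$, of the term of degree $d$ of $\hat\Phi$.
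\end{lemma}
\begin{proof}
The space $H_d$ consists of the smooth functions on $\R^N\setminus\{0\}$ annihilated by a power of $x\cdot\nabla-d$. Every $h\in H_d$ has a tempered extension $\dot h$ with the same property. Indeed, for any extension, a power of this operator leaves a combination of derivatives of the Dirac mass. These are eigenvectors of $x\cdot\nabla$, so each can be removed by correcting the extension or by raising the power.

Take $\chi\in C_c^\infty$ equal to $1$ near $0$. The function $\cF(\chi\dot h)$ is smooth on $\R^N$. By integration by parts, $\cF((1-\chi)h)$ is smooth away from $0$, and it decays rapidly with all derivatives. Hence $\cF\dot h$ is smooth away from $0$. It is annihilated by a power of $\xi\cdot\nabla+N+d$, so it restricts to an element of $H_{-N-d}$. The same holds for $\cF^{-1}$. As is well known, $|\xi|^\theta$ corresponds to a nonzero multiple of $|x|^{-N-\theta}$.

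Let $\Phi\in\cP$. Integration by parts shows that $\hat\Phi$ decays rapidly with all derivatives. For every $n$, $\Phi$ is a finite sum of terms $(1-\chi)\pi_d\Phi$ and a function in $L^1_n$. By the preceding paragraph, $\hat\Phi\in\cH+C^n$.

Conversely, write $\hat\Phi=\chi h+r$, where $h\in\cH$ and $r\in C^n$ has rapidly decaying derivatives. Every derivative of $\cF^{-1}r$ is $O(|x|^{-n})$, and $\cF^{-1}(\chi h)-\cF^{-1}h$ decays rapidly with all derivatives. This gives $\Phi\in\cP$ and the formula for $\pi_d\Phi$.
\end{proof}

In particular $g\in\cP$. The space $\cA$ is an algebra with ideal $\cA_0$. By Taylor's formula, it contains all real powers of those of its elements that have a positive infimum. So \eqref{G1} gives
\begin{equation}\label{alg}
\cP=g\cA,\qquad g^{p-1}\in\cA_0,\qquad g^p\cA\subset\cP.
\end{equation}

Now set $\tau=\log(t+1)$, $u(t)=D_{t+1}v(\tau)$ and $\tilde f(\tau)=(t+1)D_{t+1}^{-1}f(t)$. Problem \eqref{lin} becomes
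\begin{equation}\label{duh}
v(\tau)=\cS(\tau)\varphi+\int_0^\tau\cS(\tau-\sigma)\tilde f(\sigma)\,d\sigma,
\end{equation}
where $\cS(\tau-\sigma)=D_{t+1}^{-1}S(t-s)D_{s+1}$ for $\sigma=\log(s+1)$. Explicitly,
$$
\widehat{\cS(\tau)h}(\xi)=e^{-(1-e^{-\tau})|\xi|^\theta}\,\hat h(e^{-\tau/\theta}\xi).
$$
Write $\|r\|_{(k,\tau)}=[D_{t+1}r]_{k,t}$. Define
$$
Z_k=\{z\in L^1_k:M_\alpha(z)=0\text{ for }|\alpha|\le k\},
$$
and let $\cE_k\subset\cP$ be the space of functions $\cF^{-1}(he^{-|\xi|^\theta})$, where $h\in\cH$ has only terms of degree $\le k$.

\begin{lemma}\label{spec}
Let $k\ge0$.
\begin{itemize}
\item[\rm(a)] On $\cE_k$, the operator $\cS(\tau)$ acts by $h\mapsto h(e^{-\tau/\theta}\cdot)$. Every finite subset of $\cE_k$ lies in a finite dimensional invariant subspace of $\cE_k$. On that subspace $\cS(\tau)$ is bounded for $\tau\ge0$, and its generator has eigenvalues in $-\Lambda$.
\item[\rm(b)] For $z\in Z_k$ and $0\le\sigma<\tau$,
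$$
\|\cS(\tau-\sigma)z\|_{(k,\tau)}\le Ce^{-k(\tau-\sigma)/\theta}\|z\|_{(k,\sigma)}.
$$
For fixed $z$ and $\sigma$, the left side is $o(e^{-k\tau/\theta})$.
\item[\rm(c)] Every $\Phi\in\cP$ can be written as $e+z$ with $e\in\cE_k$ and $z\in Z_k\cap\cP$, in such a way that
$$
\int_0^\infty\sigma^je^{k\sigma/\theta}\cS(\sigma)z\,d\sigma\in\cP\qquad\text{for all }j\in\N_0.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (a) follows from the formula for $\cS$. Indeed, all degrees in $\cH$ lie in $\theta\Lambda$, dilations do not raise the power of the logarithm, and the terms of degree $0$ are constants. Assertion (b) is Lemma \ref{Q}, since $S(t-s)=Q_k(t,s)$ on $Z_k$.

For (c), let $h$ be the sum of the terms of degree $\le k$ of $e^{|\xi|^\theta}\hat\Phi$. Put $\hat e=he^{-|\xi|^\theta}$ and $z=\Phi-e$. For some $k'>k$, the function $\hat z$ has no terms of degree $\le k'$. By Lemma \ref{fou}, $z\in L^1_{k'}$. Since $\hat z=o(|\xi|^{k'})$, we get $z\in Z_{k'}$. So the integral converges in $L^1$ by (b). With $\psi=e^{|\xi|^\theta}\hat z$, its Fourier transform is
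$$
e^{-|\xi|^\theta}\int_0^\infty\sigma^je^{k\sigma/\theta}\psi(e^{-\sigma/\theta}\xi)\,d\sigma.
$$
For $n>k$, write $\psi=h'+r$ as in \eqref{flat}. All degrees in $h'$ exceed $k$, so the last integral maps $h'$ into $\cH$. It maps $r$ into $C^n$. Thus the Fourier transform is admissible.

It remains to check rapid decay. For $\sigma\le1$ this comes from $\hat z$. For $\sigma\ge1$ it comes from the factor $e^{-(1-e^{-\sigma})|\xi|^\theta}$, because every $\xi$-derivative of $\hat z(e^{-\sigma/\theta}\xi)$ is $O(e^{-k'\sigma/\theta}|\xi|^{k'})$ on $|\xi|\ge1$. Lemma \ref{fou} now gives (c).
\end{proof}

We write $P=O_\cP(\rho)$ if $P(\tau)$ stays in a fixed finite dimensional subspace of $\cP$ and has norm at most $C\rho(\tau)$ for $\tau>0$. We write $h=O_k(\rho)$ if
$$
h=O_\cP(\rho)+r,\qquad\|r(\tau)\|_{(k,\tau)}\le C\rho(\tau).
$$
Such an $h$ has a decomposition
\begin{equation}\label{split}
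h=e+z,\quad e(\tau)\in\cE_k,\quad e=O_\cP(\rho),\quad z(\tau)\in Z_k,\quad\|z(\tau)\|_{(k,\tau)}\le C\rho(\tau).
\end{equation}
To see this, subtract $\sum_{|\alpha|\le k}M_\alpha(r)\phi_\alpha$ from $r$, where the $\phi_\alpha\in C_c^\infty\subset\cP$ are dual to the monomials. Then apply Lemma \ref{spec}(c) to a basis of the resulting finite dimensional subspace of $\cP$. In the same way, $\cP+L^1_k=\cE_k+Z_k$.

A \emph{quasi-polynomial} is a finite sum $\sum e^{-\beta\tau}\tau^j\Phi_{\beta,j}$ with $\beta\in\Lambda$, $j\in\N_0$ and $\Phi_{\beta,j}\in\cP$.

\begin{proposition}\label{P}
Let $\varphi\in\cP+L^1_K$ and $\tilde f=W+O_K(e^{-\beta\tau})$, where $W$ is a quasi-polynomial and $0<\beta\notin\Lambda$. Let $v$ be given by \eqref{duh}. Then there is a quasi-polynomial $V$ such that:
\begin{itemize}
\item[\rm(a)] if $\beta<K/\theta$, then $v=V+O_K(e^{-\beta\tau})$;
\item[\rm(b)] if $\beta>K/\theta$, then
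\begin{equation}\label{fin}
v=V+O_\cP(e^{-\beta\tau})+r,\qquad\|r(\tau)\|_{(K,\tau)}=o(e^{-K\tau/\theta}),
\end{equation}
and $u$ has an expansion \eqref{exp} with the remainder estimates of Theorem \ref{T3}.
\end{itemize}
\end{proposition}
\begin{proof}
We treat the contributions to \eqref{duh} separately. By Lemma \ref{spec}(a),(b), $\cS(\tau)\varphi$ is a quasi-polynomial plus a term whose $(K,\tau)$-norm is bounded and is $o(e^{-K\tau/\theta})$.

Next consider a term $e^{-\gamma\tau}\tau^j\Psi$ of $W$. Write $\Psi=e+z$ by Lemma \ref{spec}(c) with $k=\theta\gamma$. The contribution of $e$ solves a finite dimensional linear system with constant coefficients, and it is a quasi-polynomial. The contribution of $z$ is $V_0(\tau)-\cS(\tau)V_0(0)$, where
$$
V_0(\tau)=\int_0^\infty e^{-\gamma(\tau-\sigma)}(\tau-\sigma)^j\cS(\sigma)z\,d\sigma.
$$
By Lemma \ref{spec}(c), $V_0$ is a quasi-polynomial. The term $\cS(\tau)V_0(0)$ is handled like $\cS(\tau)\varphi$.

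Finally, split $\tilde f-W=e+z$ as in \eqref{split}. By Lemma \ref{spec}(b), the contribution of $z$ has $(K,\tau)$-norm at most
$$
C\int_0^\tau e^{-K(\tau-\sigma)/\theta}e^{-\beta\sigma}\,d\sigma.
$$
In case (a) this is $O(e^{-\beta\tau})$. In case (b), dominated convergence shows that the norm is $o(e^{-K\tau/\theta})$. For $e$, we may work in one generalized eigenspace, with eigenvalue $-\gamma$. If $\gamma>\beta$, the contribution is $O_\cP(e^{-\beta\tau})$. If $\gamma<\beta$, it equals
$$
\cS(\tau)\int_0^\infty\cS(-\sigma)e(\sigma)\,d\sigma-\int_\tau^\infty\cS(\tau-\sigma)e(\sigma)\,d\sigma,
$$
which is a quasi-polynomial plus $O_\cP(e^{-\beta\tau})$. This proves (a) and \eqref{fin}.

To obtain \eqref{exp}, write $D_{t+1}=D_tD_{1+1/t}$ and expand each term of $D_{t+1}V(\log(t+1))$ in $1/t$ by Taylor's formula. Since $x\cdot\nabla\cP\subset\cP$ and $\Lambda+\N_0\subset\Lambda$, all resulting terms have the required form. The Taylor remainders, the terms with exponent greater than $K/\theta$, and the $O_\cP$ term form $R_1$. We take $R_2=D_{t+1}r$.
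\end{proof}

\section{Proof of Theorem \ref{T3}}
Let $F=\lambda|u|^{p-1}u$. Then $v$ satisfies \eqref{duh} with $\tilde f=e^{-a\tau}F(v)$. Theorem \ref{T2} with $K=n=0$ shows that $v(\tau)\to M_*g$ in $L^1$. For $P=O_\cP(1)$ and $k'\le\min\{K,k+\delta\}$, Lemma \ref{gain}(b) reads
\begin{equation}\label{gain2}
\|F(v)-F(P)\|_{(k',\tau)}\le C\big(\|v-P\|_{(k,\tau)}+e^{-K\tau/\theta}\big).
\end{equation}
By \eqref{alg} we can write $P=g(b+\omega)$, where $b(\tau)\in\R$ and $\omega(\tau)$ lies in a finite dimensional subspace of $\cA_0$. We denote a norm on that subspace by $\|\omega\|$.

\begin{lemma}\label{nem}
Let $P=g(b+\omega)=O_\cP(1)$ and $k\ge0$.
\begin{itemize}
\item[\rm(a)] If $\|\omega\|\le C|b|$, then $F(P)=O_k(1)$.
\item[\rm(b)] Let $P=V+O_\cP(e^{-\beta\tau})$, where $V$ is a quasi-polynomial and $\beta>0$. If $P\to M_*g$ with $M_*\ne0$, then $F(P)=W+O_k(e^{-\beta\tau})$ for large $\tau$, with a quasi-polynomial $W$.
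\end{itemize}
If $p$ is an odd integer, the conditions $\|\omega\|\le C|b|$ and $M_*\ne0$ are not needed.
\end{lemma}
\begin{proof}
For an integer $n\ge p$, the Taylor remainder of order $n$ of $F(1+y)$ is bounded by $C|y|^n$ for all $y\in\R$. By homogeneity, for $b\ne0$,
\begin{equation}\label{TF}
\Big|F(P)-\sum_{i<n}\frac{F^{(i)}(b)}{i!}g^p\omega^i\Big|\le C|b|^{p-n}g^p|\omega|^n.
\end{equation}
We have $|\omega(x)|\le C\|\omega\|\la x\ra^{-\min\{1,\theta\}/2}$. So for large $n$ the right side has $(k,\tau)$-norm at most $C|b|^{p-n}\|\omega\|^n$. By \eqref{alg}, the $i$-th summand is $O_\cP(|b|^{p-i}\|\omega\|^i)$. This proves (a).

In (b), both $b-M_*$ and $\omega$ decay exponentially. Up to $O(e^{-\beta\tau})$, they are finite sums of terms $e^{-\gamma\tau}\tau^j$, $\gamma\in\Lambda\setminus\{0\}$, with coefficients in $\R$ and $\cA_0$ respectively. Increase $n$ until $\|\omega\|^n=O(e^{-\beta\tau})$, and expand each $F^{(i)}(b)$ at $M_*$ to a sufficiently high order. Since $\Lambda$ is closed under addition, (b) follows.

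If $p$ is an odd integer, simply multiply out $F(P)=\lambda g^p(b+\omega)^p$.
\end{proof}

\begin{lemma}\label{tail}
Under the hypotheses of Theorem \ref{T3}, $F(v)=O_K(1)$.
\end{lemma}
\begin{proof}
If $K<\kappa$, this is \eqref{F0}. Let $K\ge\kappa$, so that (i) or (ii) holds. By \eqref{F0}, $\|F(v)\|_{(\theta,\tau)}$ is bounded. It therefore suffices to show, for $\theta\le k\le K$, that
$$
F(v)=O_k(1)\quad\text{implies}\quad F(v)=O_{\min\{K,k+\delta\}}(1).
$$
Decompose $\varphi=e_0+z_0$ and $e^{-a\tau}F(v)=e+z$ in $\cE_k+Z_k$, as in \eqref{split}. Put
$$
P(\tau)=\cS(\tau)e_0-e_0+\int_0^\tau\cS(\tau-\sigma)e(\sigma)\,d\sigma=g(b+\omega).
$$
Note that $e_0=\varphi-z_0\in\cP\cap L^1_k$. Lemma \ref{spec} gives
\begin{equation}\label{PP}
P=O_\cP(1-e^{-\tau}),\qquad\|v-P\|_{(k,\tau)}\le C.
\end{equation}

We now compute $b$. For $\Phi\in\cP$, put $B[\Phi]=\lim_{|x|\to\infty}\Phi/g$. Suppose $\hat\Phi=he^{-|\xi|^\theta}$, and let $h_0$ and $h_\theta$ be the coefficients of $1$ and $|\xi|^\theta$ in $h\in\cH$. Then $\int\Phi=h_0$, and $B[\Phi]=h_0-h_\theta$ by Lemma \ref{fou}. Hence
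$$
B[\cS(\tau)\Phi]=(1-e^{-\tau})\int\Phi\,dx+e^{-\tau}B[\Phi].
$$
Both $e_0$ and $e(\sigma)$ lie in $L^1_\theta$, so $B$ vanishes on them. Put $\tilde M(\tau)=M(e^\tau-1)$. Then $\int e_0=\tilde M(0)$ and $\int e(\sigma)=\tilde M'(\sigma)$. Integrating by parts, we get
\begin{equation}\label{b}
b(\tau)=(1-e^{-\tau})\tilde M(0)+\int_0^\tau(1-e^{\sigma-\tau})\tilde M'(\sigma)\,d\sigma=\frac{\mu(t)}{t+1}.
\end{equation}
Under (i), this gives $|b|\ge c(1-e^{-\tau})$, and so $\|\omega\|\le C|b|$ by \eqref{PP}. Thus Lemma \ref{nem}(a) yields $F(P)=O_K(1)$ under either (i) or (ii). Estimates \eqref{gain2} and \eqref{PP} complete the induction step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Call $\beta>0$ \emph{good} if $e^{-a\tau}F(v)=W+O_K(e^{-\beta\tau})$ for some quasi-polynomial $W$. By Lemma \ref{tail}, $a$ is good. Every positive number below a good one is good.

Let $\beta<K/\theta$ be good, with $\beta\notin\Lambda$. Proposition \ref{P}(a) gives
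$$
v=P+r,\qquad P=V+O_\cP(e^{-\beta\tau}),\qquad\|r\|_{(K,\tau)}\le Ce^{-\beta\tau}.
$$
Here $P\to M_*g$, and $M_*\ne0$ under (i) or (iii). By \eqref{gain2} and Lemma \ref{nem}(b), $F(v)$ is a quasi-polynomial plus $O_K(e^{-\beta\tau})$ for large $\tau$. On bounded intervals the same holds by Lemma \ref{tail}. Since $a\in\Lambda$, the number $\beta+a$ is good.

After finitely many steps we reach a good $\beta>K/\theta$ outside $\Lambda$. Proposition \ref{P}(b) then gives \eqref{fin} and \eqref{exp}. The convergence $v\to M_*g$ identifies the leading term.
\end{proof}

\section{Proof of Theorem \ref{T4}}
We write $c_0=\lim_{|x|\to\infty}|x|^{N+\theta}g(x)>0$.

\begin{proof}[Proof of assertion {\rm(a)}]
Put $\beta_*=\kappa/\theta$. The assumption $\beta_*\notin\Lambda_0$ implies that $p\notin\N$, that $\kappa\notin\N_0+\theta\N_0$, and that $\beta_*-i\notin\Lambda$ for all integers $i\ge1$. By the last fact, the terms with exponent $\beta_*$ are the same in \eqref{exp} and in \eqref{fin}.

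Since $K\ge\kappa$, the map $\pi_\kappa$ extends linearly to $\cP+L^1_K$, vanishing on $L^1_K$. All degrees below $\kappa$ in $\cH$ belong to $\N_0+\theta\N_0$. So, for $h\in\cH$, the functions $h$ and $he^{-|\xi|^\theta}$ have the same term of degree $\kappa$. It follows that $\pi_\kappa\cS(\tau)=D_{e^\tau}^{-1}\pi_\kappa$ on $\cE_K$. On $Z_K$ both sides vanish.

By \eqref{gain2}--\eqref{b} with $k=\theta$, we have $\pi_\kappa F(v)=\lambda c_0^pb^p|x|^{-N-\kappa}$. Applying $\pi_\kappa$ to \eqref{duh}, with the help of \eqref{split}, we obtain
$$
\pi_\kappa v(\tau)=\lambda c_0^p|x|^{-N-\kappa}(t+1)^{-\beta_*}\int_0^t\mu(s)^p\,ds.
$$
In view of \eqref{fin}, it suffices to show that the expansion of $\int_0^t\mu^p\,ds$ in powers of $t+1$ has a nonzero constant term.

The function $\mu''=\lambda\int u^p\,dx$ is $O(t^{-1-a})$. Hence
$$
\mu(t)=M_*t+\mu_0+\rho(t),\qquad\rho(t)=\int_t^\infty(s-t)\mu''(s)\,ds=O(t^{1-a}),\qquad\mu_0=-\rho(0),
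$$
and $\rho$ has the sign of $\lambda$. The difference $\mu^p-(M_*t+\mu_0)_+^p$ is $O(t^{p-a})$, which is integrable because $a>p+1$. Therefore
$$
\int_0^t\mu^p\,ds=\frac{(M_*t+\mu_0)^{p+1}}{(p+1)M_*}+c_*+o(1),
$$
where
$$
c_*=\int_0^\infty\big(\mu^p-(M_*s+\mu_0)_+^p\big)ds-\frac{(\mu_0)_+^{p+1}}{(p+1)M_*}.
$$
If $\lambda>0$, then $\mu_0<0$ and the integrand is positive. If $\lambda<0$, both contributions to $c_*$ are negative. Thus $c_*\ne0$. Since $p\notin\N$, the expansion of $(M_*t+\mu_0)^{p+1}$ has no constant term, and (a) follows.
\end{proof}

\begin{proof}[Proof of assertion {\rm(b)}]
Take a small nonzero $\varphi\in C_c^\infty$, odd in $x_1$, with $x_1\varphi\ge0$. The solution is odd in $x_1$, and Lemma \ref{comp} gives $c\le u/S(t)\varphi\le C$ for $x_1\ne0$. By Taylor's formula, uniformly in $x$,
$$
t^{1/\theta}D_t^{-1}S(t)\varphi\to-\Big(\int y_1\varphi\,dy\Big)\partial_1g.
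$$
Put $\gamma=a+p/\theta=K/\theta$ and $\bar v(\tau)=D_{e^\tau}^{-1}u(e^\tau)$. Suppose that $\bar v=V+o(e^{-\gamma\tau})$ in $L^\infty$, where $V$ is a finite sum of terms $e^{-\beta\tau}\tau^j\Phi_{\beta,j}$ with $\beta\in\R$ and $\Phi_{\beta,j}\in\cP$. Then $e^{\tau/\theta}\bar v$ converges uniformly to a function $\Phi$ comparable to $-\partial_1g$. Since $\partial_1^2g(0)<0$, the function $F(\Phi)/\lambda$ is comparable to $|x_1|^{p-1}x_1$ on the $x_1$-axis near $0$. As $p$ is not an odd integer, $F(\Phi)$ is not smooth.

On the other hand, let $\mathcal Lh=-(-\Delta)^{\theta/2}h+\theta^{-1}\operatorname{div}(xh)$. In the weak sense,
$$
(\partial_\tau-\mathcal L)\bar v=e^{-a\tau}F(\bar v)=e^{-\gamma\tau}(F(\Phi)+o(1)).
$$
The function $W=(\partial_\tau-\mathcal L)V$ is a finite sum of terms $e^{-\beta\tau}\tau^j$ with smooth coefficients. Test the equation with $e^{\gamma\tau}\vartheta(\tau-T)\phi(x)$, where $\phi,\vartheta\in C_c^\infty$, $\vartheta\ge0$ and $\int\vartheta=1$. Since $\mathcal L^*\phi\in L^1$, we obtain
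$$
\lim_{T\to\infty}\iint\vartheta(\tau-T)e^{\gamma\tau}W\phi\,dx\,d\tau=\int F(\Phi)\phi\,dx.
$$
Hence $e^{\gamma\tau}\int W\phi\,dx$ has no unbounded terms, and its constant term is $\int F(\Phi)\phi\,dx$. So $F(\Phi)$ equals a coefficient of $W$ and is smooth. This is a contradiction.
\end{proof}

\begin{proof}[Proof of assertion {\rm(c)}]
Here $a=2$, $\delta=3.2$, $\kappa=4.2$, $K=5.95$ and $\Lambda\cap(5.2,6)=\emptyset$. Let $\mathbf e=(1,0,\dots,0)$.

\smallskip\noindent
\emph{Step 1: a solution for which $\mu$ touches zero.}
Take a radial $0\le\phi\in C_c^\infty$ with $\int\phi=1$. For small $h>0$, put
$$
\psi=\phi(\cdot-\mathbf e)-\eta D_h\phi-(1-\eta)D_{1/h}\phi,\qquad\eta^p=h^{5/2}.
$$
Then $\int\psi=0$ and $\int x\psi=\mathbf e$. By scaling,
$$
\|D_h\phi\|_p^p=Ch^{-3},\qquad\int_0^\infty\|S(s)D_h\phi\|_p^p\,ds=Ch^{-2}.
$$
Let $A(s)=\int F(S(s)\psi)\,dx$. As $h\to0$, we get $A(0)\to-\infty$ and
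$$
\int_0^\infty A\,ds\to\int_0^\infty\|S(s)\phi\|_p^p\,ds>0.
$$
Fix $h$ with $A(0)<0<\int_0^\infty A\,ds$. Then $\bar A(t)=\int_0^t(1-s/t)A(s)\,ds$ satisfies $\bar A(0+)=0$, $\inf\bar A<0$ and $\bar A(\infty)>0$.

Let $\varphi=\varepsilon\psi+\ell\varepsilon^p\phi$, where $0\le\ell\le1+\sup|\bar A|$ and $\varepsilon$ is small. By \eqref{small}, uniformly in $t$ and $\ell$,
$$
\mu(t)/t=\varepsilon^p\big(\ell+\bar A(t)+O(\varepsilon^{p-1})\big).
$$
By continuity there is $\ell=-\inf\bar A+O(\varepsilon^{p-1})$ such that $\inf_t\mu(t)/t=0$. For this $\ell$, the limits $M(0)$ and $M_*$ of $\mu(t)/t$ are positive. Hence $\mu\ge0$, and $\mu(t_0)=0$ for some $t_0>0$. Moreover,
$$
\nu(t):=(N+1)\Big\{t\int x\varphi\,dx+\int_0^t(t-s)\int xF(u)\,dx\,ds\Big\}=(N+1)t\big(\varepsilon\mathbf e+O(\varepsilon^p)\big)
$$
does not vanish for $t>0$.

\smallskip\noindent
\emph{Step 2: isolating the singular term.}
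Case (iii) of Theorem \ref{T3} gives \eqref{fin} with $4.1$ in place of $K$. Since $4.1+\delta>K$, estimate \eqref{gain2} and Lemma \ref{nem}(b) give
$$
e^{-a\tau}F(v)=W+O_K(e^{-6.1\tau})\qquad\text{for }t\ge t_1,
$$
with a quasi-polynomial $W$. We choose $t_1>t_0$ so that $\mu(t_1)>0$.

For $t\le t_1$ we use \eqref{id} with $k=2.9$. By Lemma \ref{Q} and \eqref{F0}, the remainder is bounded in $[\,\cdot\,]_{2.9,t}$. Inserting $G=c_0t(t^2+|x|^2)^{-(N+1)/2}$, we find for $|x|>1$ that
$$
w_{2.9}[\varphi,F(u)]=c_0|x|^{-N-1}(\mu+y)+O(|x|^{-N-3}),\qquad y:=\frac{\nu(t)\cdot x}{|x|^2}.
$$
Apply Lemma \ref{gain}(b) to $U=\mathbf 1_{\{|x|>1\}}c_0|x|^{-N-1}(\mu+y)$, noting that $2.9+\delta>K$. It shows that $[F(u)-F(U)]_{K,t}$ is bounded for $t\le t_1$. Set
$$
\zeta(x,t)=\mathbf 1_{\{|x|>1,\ t\le t_1\}}c_0^p|x|^{-N-\kappa}\big(F(\mu+y)-F(\mu)-F'(\mu)y\big).
$$
On $|x|>1$, the function $F(U)-\zeta$ is a combination of $|x|^{-N-\kappa}$ and $x_i|x|^{-N-\kappa-2}$ with bounded coefficients. So $F(u)-\zeta$ is $O_K(1)$ in similarity variables for $t\le t_1$. By Proposition \ref{P}(b), the function $u-Z$ has an expansion \eqref{exp}, where
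$$
Z(t)=\int_0^tS(t-s)\zeta(s)\,ds.
$$

\smallskip\noindent
\emph{Step 3: a contradiction.}
Suppose that $u$ has an expansion \eqref{exp}. Then so does $Z$. Taking Fourier transforms at $\xi=\mathbf e/t$, we see that
$$
\int_0^{t_1}e^{s/t}\int\cos(x_1/t)\,\zeta(x,s)\,dx\,ds
$$
is a finite combination of terms $t^{-\beta}(\log t)^j$, $\beta\in\Lambda$, up to $o(t^{-K})$. Put
$$
\Theta(z)=1-\frac{z^2}2+\frac{z^4}{24}-\cos z,\qquad I(t)=\int_0^{t_1}\!\int\Theta(x_1/t)\,\zeta(x,s)\,dx\,ds.
$$
For $z\ne0$ we have $0<\Theta(z)\le C\min\{z^4,z^6\}$. Since $F'$ is H\"older continuous of order $p-1$, we have $|\zeta|\le C|x|^{-N-5.4}$. Thus $I(t)=O(t^{-5.4})$, and inserting the factor $e^{s/t}$ changes $I(t)$ by $O(t^{-6.4})$. The polynomial part of the cosine contributes only integer powers of $1/t$. Hence $I$ also has an expansion with exponents in $\Lambda$ up to $o(t^{-K})$. As $\Lambda\cap[5.4,K]=\emptyset$,
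\begin{equation}\label{I}
I(t)=o(t^{-5.95}).
\end{equation}

To bound $I$ from below, note that for $|x|>1$ and $s\le t_1$,
$$
\zeta(x,s)+\zeta(-x,s)=c_0^p|x|^{-N-\kappa}\big(F(\mu+y)+F(\mu-y)-2F(\mu)\big).
$$
If $|y|<\mu$, the bracket is at least $c\mu^{p-2}y^2$. If $|y|\ge\mu$, it is nonnegative, because $(|y|+\mu)^p\ge(|y|-\mu)^p+(2\mu)^p$.

Let $L=\max_{[0,t_1]}|\nu|$, and let $B_t$ be the set of $s\in[t_0,t_1]$ with $L/t\le\mu(s)\le2L/t$. Since $\mu\ge0$ and $\mu''$ is bounded, Taylor's formula at $s\pm\sqrt{\mu(s)}$ gives $|\mu'(s)|\le C\sqrt{\mu(s)}$ on $B_t$ for large $t$. As $\mu(t_0)=0<\mu(t_1)$, it follows that $B_t$ has measure at least $ct^{-1/2}$. We restrict the symmetrized integral to $s\in B_t$ and $t<|x|<2t$. There $|y|<\mu$ and $|\nu|\ge c$, so
$$
I(t)\ge ct^{-\frac12}\,t^{-\kappa}\,t^{-p}=ct^{-5.9}.
$$
This contradicts \eqref{I}, and the proof is complete.
\end{proof}

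\end{document}
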